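\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Log}{Log}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[A sharp fewnomial bound up to rotation of the coefficients]{A sharp fewnomial bound for solutions up to rotation of the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rotate the coefficients of a system of $n$ equations in $n$ variables, keeping their absolute values fixed, and follow the solutions. They sweep out connected sets, which we call orbits. We prove that a system with $n+k+1$ monomials has at most $\binom{n+k}{k}$ compact orbits, whatever its exponents. If the equations have $t_1,\ldots,t_n$ terms, rotated independently, the bound is Kouchnirenko's number $(t_1-1)\cdots(t_n-1)$. Both bounds are sharp for all values of the parameters, although both are known to fail for positive solutions. They follow from one estimate, which also takes into account the vanishing minors of the coefficient matrix and the affine dependencies of the support. The upper bound comes from the topology of Runge pairs, and the extremal systems come from patchworking.
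\end{abstract}

\maketitle

\section{Introduction}

Let $m=n+k$, and let $w_0,\ldots,w_m$ be points that affinely span $\R^n$. We study the system
\begin{equation}\label{sys}
\sum_{j=0}^{m}c_{ij}\,x^{w_j}=0,\qquad i=1,\ldots,n,\tag{$\star$}
\end{equation}
whose coefficient matrix $C=(c_{ij})$ is complex and of rank $n$. Dividing by a monomial, we always assume that $w_0=0$. It will be convenient to allow repetitions among the $w_j$.

Fewnomial theory asks how much the solutions of \eqref{sys} are constrained by $n$ and $k$ alone. For real $C$, Khovanskii \cite{Kho} bounded the number of non-degenerate positive solutions in these terms. Bihan and Sottile \cite{BS} lowered his bound to $\frac{e^2+3}{4}2^{\binom k2}n^k$, and M.~Wang and J.~Wang \cite{WW} recently replaced the constant by $\frac32$ for $n\geq2$. The exact maximum is $k+1$ when $n=1$, by Descartes' rule, and $n+1$ when $k=1$, by a theorem of Bihan \cite{B07}. In the second case the extremal systems are well understood. Their support is a circuit \cite{B07}, the maximal minors of $C$ are non-zero \cite{BD}, and El Hilany \cite{EH} determined which circuits occur.

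Two formulas suggest themselves as general answers. One is $\binom{n+k}{k}$, which agrees with both exact values above. The other is Kouchnirenko's conjectural bound $(t_1-1)\cdots(t_n-1)$ for equations with $t_1,\ldots,t_n$ terms. Bounds of this kind hold for transversal intersections of tropical hypersurfaces \cite{B16}, and systems with $\binom{n+k}{k}$ positive solutions exist for all $n$ and $k$ \cite{B26,WW}. For actual systems, however, both formulas are wrong. Two trinomials can have five positive solutions \cite{Ha}, and the maximum for $n=k=2$ is eight \cite{WW}.

We show that both formulas become sharp theorems, with no passage to a tropical limit, if one identifies solutions that can be carried to each other by rotating the coefficients. Let $\T\subset\C$ be the unit circle, and put
\begin{equation}\label{eq:S}
\mathcal S=\Big\{(x,\theta)\in\R_{>0}^n\times\T^m\ \Big|\ c_{i0}+\sum_{j=1}^{m}c_{ij}\,\theta_j\,x^{w_j}=0\ \text{ for } i=1,\ldots,n\Big\}.
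\end{equation}
An \textbf{orbit} of \eqref{sys} is a connected component of $\mathcal S$. A positive solution $x$ lies in the orbit of the point $(x,(1,\ldots,1))$. When the exponents are integers, every solution in $(\C^*)^n$ also lies in an orbit, and two solutions lie in the same one exactly when some loop of rotations carries one to the other. For systems in general position all orbits are compact. These facts are checked in Section~\ref{Sec:prelim}.

For an $n$-element set $J$ of indices, let $C_J$ be the square matrix formed by the corresponding columns of $C$. For $i=1,\ldots,n$, let $d_i$ be the least $j$ such that $w_0,\ldots,w_j$ span an affine space of dimension $i$.

\begin{theorem}\label{Th:main}
\textup{(a)} The number of compact orbits of \eqref{sys} is at most the number of sets $J=\{j_1<\cdots<j_n\}\subset\{1,\ldots,m\}$ such that
\[
\det C_J\neq0\qquad\text{and}\qquad j_i\geq d_i\quad\text{for } i=1,\ldots,n.
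\]

\textup{(b)} For any prescribed integers $1=d_1<\cdots<d_n\leq m$, this bound is attained by a system with integer coefficients and distinct integer exponents. All maximal minors of its coefficient matrix are non-zero, and each of its compact orbits contains a positive solution.
\end{theorem}

Part (a) may be applied with any numbering of the monomials, since the orbits do not depend on it. The first consequence extends to every $k$ the shape of the results on circuits recalled above.

\begin{corollary}\label{Cor:binom}
A system of $n$ equations in $n$ variables with $n+k+1$ monomials has at most $\binom{n+k}{k}$ compact orbits, and this is sharp for all $n$ and $k$. If the bound is attained, then any $n+1$ of the exponents are affinely independent and all maximal minors of $C$ are non-zero.
\end{corollary}

Now take equations with $t_1,\ldots,t_n\geq2$ terms. Divide each of them by one of its terms, and give each of the remaining $\sum(t_i-1)$ terms its own column in $C$. Then \eqref{eq:S} rotates the terms of different equations independently.

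\begin{corollary}\label{Cor:Kou}
Written in this way, a system whose equations have $t_1,\ldots,t_n$ terms has at most $(t_1-1)\cdots(t_n-1)$ compact orbits. This is sharp for all $t_1,\ldots,t_n\geq2$.
\end{corollary}

So a generic sparse polynomial system may have arbitrarily many complex solutions, but all of them are reached from at most $\binom{n+k}{k}$ solutions without changing the absolute value of any coefficient.

Some consequences can be stated without mentioning orbits. Let $\mathcal M\subset\R^n_{>0}$ be the projection of $\mathcal S$. For integer exponents, it contains the vector of absolute values of every solution in $(\C^*)^n$. For $n=1$, its components correspond to the annuli in Pellet's theorem. We say that \eqref{sys} is \textbf{dominated} at $x\in\R^n_{>0}$ if some linear combination of its equations has a term whose absolute value at $x$ exceeds the sum of the absolute values of the other terms.

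\begin{corollary}\label{Cor:Pellet}
The set $\mathcal M$ has at most $\binom{n+k}{k}$ compact connected components. Moreover, if $Q_1,\ldots,Q_r\subset\R^n_{>0}$ are disjoint compact sets, each containing a positive solution, and if \eqref{sys} is dominated at every point of their boundaries, then $r\leq\binom{n+k}{k}$.
\end{corollary}

For a generic real system with $k=1$, distinct positive solutions lie in distinct orbits, so Theorem~\ref{Th:main} contains Bihan's bound $n+1$ (see Proposition~\ref{Prop:circuit}). For $k\geq2$, one orbit can contain several positive solutions, and we do not bound their number. In particular, this paper does not improve the general upper bounds of \cite{BS,WW} on the number of positive solutions.

The proof starts from Gale duality \cite{BS}, which identifies $\mathcal S$ with a common level set of $k$ pluriharmonic functions on the complement of a hyperplane arrangement in $\C^k$. By the maximum principle, a compact orbit survives every small change of the level, and so it gives a $k$-dimensional cycle. The classical theorem on the homology of Runge pairs, due to Serre \cite{Se} and to Andreotti and Narasimhan \cite{AN}, shows that these cycles are independent in the complement of the arrangement, however close together they are. In Section~\ref{Sec:upper} we count them by deletion and restriction, as one does for the cohomology of an arrangement \cite{OT}. No iterated Jacobians occur, which is why there is no factor $2^{\binom k2}$.

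Attaching homology classes to the pieces of an amoeba is an established idea: for hypersurfaces it underlies the order map of Forsberg, Passare and Tsikh \cite{FPT}. Components of intersections of hypersurface amoebas were studied by Juhnke-Kubitzke and de Wolff \cite{JW}, with bounds that depend on the Newton polytopes. The systems in Section~\ref{Sec:sharp} have the Vandermonde shape used by Bihan \cite{B26}. We adapt it to prescribed $d_1,\ldots,d_n$ and verify directly that it separates the orbits.

\section{Technical Preamble}\label{Sec:prelim}

Consider the affine space
\[
A=\Big\{v\in\C^m\ \Big|\ c_{i0}+\sum_{j=1}^mc_{ij}v_j=0\ \text{ for } i=1,\ldots,n\Big\}.
\]
If $A$ is empty, there are no orbits. We assume that it is not, so that $\dim A=k$. Let $L\subset\R^m$ be the image of the injective linear map $y\mapsto(\langle w_1,y\rangle,\ldots,\langle w_m,y\rangle)$ defined on $\R^n$, and write $\Log v=(\log|v_1|,\ldots,\log|v_m|)$. The substitution $v_j=\theta_jx^{w_j}$ is a homeomorphism
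\begin{equation}\label{eq:Gale}
\mathcal S\ \cong\ \{v\in A\cap(\C^*)^m\mid \Log v\in L\}.
\end{equation}
Since $L$ has codimension $k$, the right-hand side is cut out by $k$ real linear combinations of the pluriharmonic functions $\log|v_j|$. It is a real analytic set, so its connected components are open in it and path connected.

Suppose for a moment that the exponents are integers. A solution $z\in(\C^*)^n$ can be written coordinatewise as $z=x\zeta$, with $x\in\R_{>0}^n$ and $\zeta\in\T^n$. It gives the point $(x,(\zeta^{w_j})_j)$ of $\mathcal S$. Let $(x(s),\theta(s))$ be a path in $\mathcal S$ between the points given by two solutions $x\zeta$ and $x'\zeta'$, and choose a path $\zeta(s)$ in $\T^n$ from $\zeta$ to $\zeta'$. Then $x(s)\zeta(s)$ solves the system in which the $j$-th column of $C$ is multiplied by $\theta_j(s)\zeta(s)^{-w_j}$. These factors equal $1$ at both ends of the path. Conversely, a path of solutions over a loop of rotations gives a path in $\mathcal S$. This is the description of orbits given in the introduction.

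\begin{lemma}\label{L:compact}
If any $n+1$ of the exponents are affinely independent and all maximal minors of $C$ are non-zero, then $\mathcal S$ is compact.
\end{lemma}

\begin{proof}
Otherwise there is a sequence in $\mathcal S$ along which $y=\log x$ tends to infinity and $y/\|y\|$ tends to some $u\neq0$. After passing to a subsequence, the vectors $(1,\theta_1x^{w_1},\ldots,\theta_mx^{w_m})$, scaled to norm one, converge to a non-zero vector in $\ker C$. This vector is supported on the indices $j$ that maximize $\langle w_j,u\rangle$. There are at most $n$ such indices, and any $n$ columns of $C$ are independent, a contradiction.
\end{proof}

In the setting of Corollary~\ref{Cor:Kou}, the same limit argument shows that $\mathcal S$ is compact if, for every $u\neq0$, some equation has only one exponent that maximizes $\langle\,\cdot\,,u\rangle$. This holds for generic exponents.

From now on, homology means singular homology with complex coefficients. We use the following standard facts about a Stein manifold $Y$ (see \cite{GR,Ho}).
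\begin{enumerate}
\item[(S1)] There is a smooth strictly plurisubharmonic exhaustion function $\varrho:Y\to\R$.
\item[(S2)] If $\psi$ is a continuous plurisubharmonic function on $Y$, then $U=\{\psi<0\}$ is Stein. Moreover, every holomorphic differential form on $U$ is a limit, uniformly on compact sets, of holomorphic forms on $Y$.
\item[(S3)] Every class in $H^p(Y;\C)$ is represented by a closed holomorphic $p$-form.
\end{enumerate}
The next lemma is the theorem on Runge pairs \cite{Se,AN}, in the form we need. Points outside the image of a map count as regular values.

\begin{lemma}\label{L:Runge}
Let $Y$ be a Stein manifold of pure dimension $d$, let $h:Y\to\R^e$ have pluriharmonic components, and let $c$ be a regular value of $h$. Put $F=h^{-1}(c)$. Then the map $H_d(F)\to H_d(Y)$ is injective.
\end{lemma}

\begin{proof}
Let $\gamma$ be a smooth $d$-cycle in $F$ that bounds in $Y$. The closed submanifold $F$ is a retract of an open neighborhood $N\subset Y$. Choose $R$ such that $\varrho<R$ on $\gamma$. Since $\{\varrho\leq R\}$ is compact, for small $\varepsilon>0$ the set
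\[
U=\big\{\max(\varrho-R,\ \|h-c\|^2-\varepsilon)<0\big\}
\]
lies in $N$. It contains $\gamma$, and (S2) applies to it.

Every holomorphic $d$-form on $Y$ is closed, so its integral over $\gamma$ vanishes. By (S2), the same holds for every holomorphic $d$-form on $U$. By (S3) applied to $U$, the class of $\gamma$ in $H_d(U)$ is zero. Applying the retraction $N\to F$, we see that its class in $H_d(F)$ is zero.
\end{proof}

When $e=d$, compact components of a level set cannot disappear, even if they are singular.

\begin{lemma}\label{L:persist}
Let $Y$ be a Stein manifold of pure dimension $d$, and let $h:Y\to\R^d$ have pluriharmonic components. Suppose that $h^{-1}(c)$ has $r$ distinct compact connected components. Then $\dim H_d(h^{-1}(c'))\geq r$ for every regular value $c'$ close enough to $c$.
\end{lemma}

\begin{proof}
Call these components $K_1,\ldots,K_r$. Each of them is open in the real analytic set $h^{-1}(c)$. We can therefore choose open sets $\Omega_\alpha\supset K_\alpha$ with disjoint compact closures such that $\overline{\Omega}_\alpha\cap h^{-1}(c)=K_\alpha$. For $c'$ close to $c$, the set $h^{-1}(c')$ misses the boundaries of the $\Omega_\alpha$. Hence $F_\alpha=h^{-1}(c')\cap\Omega_\alpha$ is compact, and open in $h^{-1}(c')$.

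We claim that $F_\alpha$ is not empty. Let $p$ be a point at which $\varrho|_{K_\alpha}$ is maximal. Near $p$, write $h-c=\operatorname{Re}g$, where $g$ is a holomorphic map to $\C^d$ with $g(p)=0$. The germ of $g^{-1}(0)$ at $p$ lies in $K_\alpha$. If it had positive dimension, it would contain a non-constant holomorphic disc centered at $p$. On that disc $\varrho$ would be subharmonic with a maximum at the center, and hence constant. This contradicts strict plurisubharmonicity.

So $p$ is an isolated zero of the equidimensional holomorphic map $g$, and $g$ maps neighborhoods of $p$ onto neighborhoods of $0$. It follows that $h(\Omega_\alpha)$ is a neighborhood of $c$, which proves the claim.

If $c'$ is a regular value, then the $F_\alpha$ are disjoint non-empty closed oriented $d$-manifolds, each open and closed in $h^{-1}(c')$. Their fundamental classes are independent.
\end{proof}

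The two lemmas together give a general statement, which applies for instance to the intersection of the amoeba of any smooth subvariety of a torus with an affine subspace of complementary dimension.

\begin{proposition}\label{Prop:Stein}
A common level set of $d$ pluriharmonic functions on a Stein manifold $Y$ of pure dimension $d$ has at most $\dim H_d(Y)$ compact connected components. \qed
\end{proposition}

\section{Proof of part \textup{(a)} of Theorem~\ref{Th:main}}\label{Sec:upper}

Suppose that \eqref{sys} has $r$ distinct compact orbits. We shall remove the monomials one at a time, starting from the last one.

For $j=0,\ldots,m$, let $L_j\subset\R^j$ be the projection of $L$ to the first $j$ coordinates. Its dimension $r_j$ is the dimension of the affine span of $w_0,\ldots,w_j$. Thus
\begin{equation}\label{eq:rank}
r_j\geq i\quad\Longleftrightarrow\quad j\geq d_i.
\end{equation}
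A \textbf{flat} is a non-empty intersection of $A$ with some, possibly none, of the hyperplanes $\{v_l=0\}$. For a flat $Y$, the set $Y^{(j)}=\{v\in Y\mid v_1\cdots v_j\neq0\}$ is either empty or a smooth affine variety, and hence Stein. On it we have the pluriharmonic map
\[
h_{Y,j}:Y^{(j)}\longrightarrow\R^j/L_j,\qquad v\longmapsto(\log|v_1|,\ldots,\log|v_j|)\bmod L_j.
\]

There are finitely many pairs $(Y,j)$. By Sard's theorem, for almost every $a\in\R^m$, the class of $(a_1,\ldots,a_j)$ is a regular value of $h_{Y,j}$ for all of them. Fix such an $a$ close to $0$, and let $F_j(Y)\subset Y^{(j)}$ be the corresponding level set. It is either empty or an orientable manifold of real dimension
\begin{equation}\label{eq:dim}
2\dim Y-(j-r_j),
\end{equation}
where $\dim Y$ is the complex dimension. Put
\[
\beta_j(Y)=\dim H_{\dim Y}\big(F_j(Y)\big).
\]
By \eqref{eq:Gale} and Lemma~\ref{L:persist}, applied to $h_{A,m}$, we have
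\begin{equation}\label{eq:start}
r\leq\beta_m(A)
\end{equation}
if $a$ is small enough.

\begin{lemma}\label{L:recursion}
Let $Y$ be a flat.
\begin{enumerate}
\item[(i)] We have $\beta_0(Y)=1$ if $Y$ is a point, and $\beta_0(Y)=0$ otherwise.
\item[(ii)] If $\dim Y<j-r_j$, then $\beta_j(Y)=0$.
\item[(iii)] If $j\geq1$ and $v_j$ is constant on $Y$, then $\beta_j(Y)\leq\beta_{j-1}(Y)$.
\item[(iv)] If $j\geq1$ and $v_j$ is not constant on $Y$, then
\[
\beta_j(Y)\leq\beta_{j-1}(Y)+\beta_{j-1}\big(Y\cap\{v_j=0\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d=\dim Y$. Part (i) holds because $F_0(Y)=Y$ is contractible. In part (ii), the dimension \eqref{eq:dim} is less than $d$, so $H_d(F_j(Y))=0$.

For the other two parts, put $G=F_{j-1}(Y)$ and $G'=G\cap\{v_j=0\}$. Since $L_j$ projects onto $L_{j-1}$, we have the inclusions
\[
F_j(Y)\ \subset\ G\setminus G'\ \subset\ Y^{(j)}.
\]
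By Lemma~\ref{L:Runge}, their composition is injective on $H_d$. So the first inclusion is injective on $H_d$ as well, and
\begin{equation}\label{eq:inj}
\beta_j(Y)\leq\dim H_d(G\setminus G').
\end{equation}
If $v_j$ is constant on $Y$, then $G\setminus G'$ is either $G$ or empty. This proves (iii).

Otherwise $Y'=Y\cap\{v_j=0\}$ is a flat of dimension $d-1$, and $G'=F_{j-1}(Y')$. By \eqref{eq:dim}, the set $G'$ is either empty or a submanifold of codimension two in $G$, and it is closed in $G$. Both manifolds are orientable, so the normal bundle of $G'$ is orientable. Excision and the Thom isomorphism identify $H_{d+1}(G,G\setminus G')$ with $H_{d-1}(G')$. The exact sequence of the pair then contains
\[
H_{d-1}(G')\longrightarrow H_d(G\setminus G')\longrightarrow H_d(G).
\]
The outer terms have dimensions $\beta_{j-1}(Y')$ and $\beta_{j-1}(Y)$. Together with \eqref{eq:inj}, this gives (iv).
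\end{proof}

Starting from $\beta_m(A)$, apply (iii) or (iv) to every term for $j=m,m-1,\ldots,1$ in turn, and at each stage discard the terms that vanish by (ii). Each final term is determined by the set $I\subset\{1,\ldots,m\}$ of stages at which the flat was cut by a hyperplane. The term of index $j$ from which it descends is $\beta_j(Y_j)$, where
\[
Y_j=A\cap\{v_l=0\ \text{ for all } l\in I \text{ with } l>j\},\qquad \dim Y_j=k-|I\cap\{j+1,\ldots,m\}|.
\]
By (i), the final term equals $1$ if $Y_0$ is a point, and it equals $0$ otherwise.

Suppose that it equals $1$. Then $|I|=k$, so the complement of $I$ in $\{1,\ldots,m\}$ is a set $J=\{j_1<\cdots<j_n\}$. Since $Y_0$ is a point, the linear system
\[
c_{i0}+\sum_{j\in J}c_{ij}v_j=0,\qquad i=1,\ldots,n,
\]
has exactly one solution. Hence $\det C_J\neq0$. Moreover,
\[
\dim Y_j=|I\cap\{1,\ldots,j\}|=j-|J\cap\{1,\ldots,j\}|.
\]
The term $\beta_j(Y_j)$ was not discarded, so $|J\cap\{1,\ldots,j\}|\leq r_j$ for every $j$. Taking $j=j_i$ and using \eqref{eq:rank}, we get $j_i\geq d_i$.

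Thus $\beta_m(A)$ is at most the number of sets $J$ in the statement. By \eqref{eq:start}, this proves part (a) of Theorem~\ref{Th:main}. \qed

\begin{example}
Take $n=k=2$. Five monomials give at most six compact orbits. If three of the exponents are collinear, number them first. Then $d_2\geq3$, and there are at most five compact orbits. If four of them are collinear, there are at most three.
\end{example}

\section{Proof of part \textup{(b)} of Theorem~\ref{Th:main}}\label{Sec:sharp}

Fix $1=d_1<\cdots<d_n\leq m$. Call a set $J=\{j_1<\cdots<j_n\}\subset\{1,\ldots,m\}$ \textbf{admissible} if $j_i\geq d_i$ for all $i$. Define positive integers by
\[
\tau_1=1,\qquad \rho_s=4n\,\tau_s,\qquad \tau_{s+1}=4n\,\tau_s\,\rho_s^{\,m}.
\]
For $l=1,\ldots,m$, let $u_l\in\Z^n$ have coordinates
\[
u_{l,s}=\begin{cases}\rho_s^{\,l}&\text{if } l\geq d_s,\\ 0&\text{if } l<d_s,\end{cases}
\]
and put $w_0=0$ and $w_j=u_1+\cdots+u_j$. These exponents are distinct because $d_1=1$. The vectors $u_l$ with $l<d_s$ vanish in the coordinates $s,\ldots,n$, and the last non-zero coordinate of $u_{d_s}$ is the $s$-th one. So the exponents have the prescribed numbers $d_1,\ldots,d_n$.

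For a large integer $T$, consider the system
\begin{equation}\label{eq:example}
f_i(x)=\sum_{j=0}^m(-T^{\tau_i})^j\,x^{w_j}=0,\qquad i=1,\ldots,n.
\end{equation}
Up to sign, the maximal minors of its coefficient matrix are generalized Vandermonde determinants in the distinct positive numbers $T^{\tau_i}$. They are therefore non-zero.

Use coordinates $y\in\R^n$ given by $x_s=T^{-y_s}$. The $j$-th term of $f_i$ then has absolute value $T^{g_{ij}(y)}$, where $g_{ij}(y)=\tau_ij-\langle w_j,y\rangle$. We have
\begin{equation}\label{eq:diff}
g_{ij}(y)-g_{i,j-1}(y)=\tau_i-\langle u_j,y\rangle.
\end{equation}

\begin{lemma}\label{L:yJ}
For every admissible $J$, the equations $\langle u_{j_i},y\rangle=\tau_i$, $i=1,\ldots,n$, have a unique solution $y^J$. All its coordinates are positive.
\end{lemma}

\begin{proof}
Substitute $y_s=p_s\tau_s\rho_s^{-j_s}$, and divide the $i$-th equation by $\tau_i$. The coefficient of $p_s$ in that equation becomes $(\tau_s/\tau_i)\,u_{j_i,s}\,\rho_s^{-j_s}$, which is non-negative.
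\begin{itemize}
\item For $s=i$ it equals $1$, because $j_i\geq d_i$.
\item For $s>i$ it is at most $\tau_s/\rho_s=1/(4n)$, because $j_i<j_s$.
\item For $s<i$ it is at most $\tau_s\rho_s^{\,m}/\tau_{s+1}=1/(4n)$.
\end{itemize}
The equations thus read $p+Ep=(1,\ldots,1)$, where $E$ has operator norm at most $1/4$ for the maximum norm. There is a unique solution. It satisfies $\|p\|_\infty\leq4/3$, and hence $|p_s-1|\leq1/3$ for all $s$.
\end{proof}

Since $y^J$ has positive coordinates and $d_1=1$, the sequence $l\mapsto\langle u_l,y^J\rangle$ is strictly increasing. In particular, $y^J$ determines $J$. At $y^J$, the difference \eqref{eq:diff} is positive for $j<j_i$, zero for $j=j_i$, and negative for $j>j_i$.

We can therefore choose $\delta>0$, independent of $T$, with the following two properties. The parallelepipeds
\[
Q_J=\big\{y\in\R^n\ \big|\ |\tau_i-\langle u_{j_i},y\rangle|\leq\delta\ \text{ for } i=1,\ldots,n\big\}
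\]
are pairwise disjoint. On $Q_J$, the difference \eqref{eq:diff} is at least $\delta$ for $j<j_i$, and at most $-\delta$ for $j>j_i$.

Take $T$ such that $T^\delta>m$. On the facet of $Q_J$ where $\tau_i-\langle u_{j_i},y\rangle=\delta$, the term of $f_i$ with index $j_i$ is, in absolute value, at least $T^\delta$ times each of the other $m$ terms. So it exceeds their sum. On the opposite facet, the same is true of the term with index $j_i-1$. These two terms have opposite signs. By the Poincar\'e--Miranda theorem, \eqref{eq:example} has a positive solution with $y\in Q_J$.

The same inequalities show that no point of $\mathcal S$ has $y\in\partial Q_J$, since rotations do not change the absolute values of the terms. The orbit of our positive solution is therefore a closed subset of $Q_J\times\T^m$. It is compact, and different sets $J$ give different orbits. By part (a), there are no other compact orbits. This proves part (b). \qed

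\section{Proofs of the corollaries, and the case of circuits}\label{Sec:cor}

\begin{proof}[Proof of Corollary~\ref{Cor:binom}]
The set $\{1,\ldots,m\}$ has $\binom{n+k}{k}$ subsets with $n$ elements, which gives the bound. For sharpness, take $d_i=i$ in Theorem~\ref{Th:main}(b).

If a maximal minor vanishes, number the monomials so that it does not involve the column of $w_0$. Then one set $J$ is excluded in Theorem~\ref{Th:main}(a). If $n+1$ exponents are affinely dependent, number them first. Then $d_n>n$, and $J=\{1,\ldots,n\}$ is excluded. In both cases the bound is not attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Kou}]
If the exponents do not span $\R^n$, then $\mathcal S$ is invariant under translation of $\log x$ along a line, and no orbit is compact. Otherwise Theorem~\ref{Th:main} applies. Each of the columns $1,\ldots,m$ of $C$ has exactly one non-zero entry. So $\det C_J\neq0$ exactly when $J$ selects one non-constant term from each equation, and there are $\prod(t_i-1)$ such sets.

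For sharpness, use Theorem~\ref{Th:main}(b) with $n=1$ to choose a polynomial in $x_i$ alone that has $t_i$ terms and $t_i-1$ compact orbits. The set $\mathcal S$ of the resulting system is the product of the corresponding sets for the $n$ equations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Pellet}]
The projection $\mathcal S\to\mathcal M$ is proper and surjective. So the preimage of a compact component of $\mathcal M$ is a non-empty union of compact orbits. This proves the first statement.

A point at which \eqref{sys} is dominated does not belong to $\mathcal M$, because rotating the columns of $C$ commutes with taking linear combinations of its rows. Hence the orbit of a positive solution in $Q_\alpha$ stays in $Q_\alpha\times\T^m$. This gives $r$ distinct compact orbits.
\end{proof}

We finish by explaining how the bound for circuits fits in.

\begin{proposition}\label{Prop:circuit}
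Suppose that $k=1$, that $C$ is real, and that $0$ is a regular value of $h_{A,m}$. Then each compact orbit contains at most one positive solution.
\end{proposition}

\begin{proof}
Identify the line $A$ with $\C$ by a real affine parametrization. The $v_j$ become real affine functions, and a compact orbit becomes a smooth Jordan curve $\Gamma$. Suppose that $\Gamma$ contains two positive solutions, that is, two real points $p$ and $q$ at which all $v_j$ are positive.

Complex conjugation permutes the orbits and fixes $p$, so it acts on $\Gamma$. This involution is not the identity, since a Jordan curve cannot lie in $\R$. Its only fixed points on $\Gamma$ are therefore $p$ and $q$. It follows that the closed disc $D$ bounded by $\Gamma$ meets $\R$ only in the segment between $p$ and $q$, where all $v_j$ are positive. The zeros of the $v_j$ are real, so none of them lies in $D$. Hence $h_{A,m}$ is harmonic on $D$ and vanishes on its boundary. It then vanishes on $D$, which contradicts the regularity of the value $0$.
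\end{proof}

Non-degenerate positive solutions of a real system persist under small real perturbations. By such a perturbation we can arrange the hypotheses of Lemma~\ref{L:compact}, and then, after rescaling one column of $C$ slightly, those of Proposition~\ref{Prop:circuit}. Corollary~\ref{Cor:binom} now gives at most $n+1$ non-degenerate positive solutions for $k=1$, which is the theorem of \cite{B07}.

\begin{remark}
Proposition~\ref{Prop:circuit} does not extend to $k=2$. The Newton triangles of Haas' system \cite{Ha}
\[
x^{108}+1.1\,y^{54}-1.1\,y=y^{108}+1.1\,x^{54}-1.1\,x=0
\]
have no parallel edges, so in the setting of Corollary~\ref{Cor:Kou} all its orbits are compact. There are at most four of them, and so two of its five positive solutions share an orbit.

In general, the positive solutions of a real system are fixed points of complex conjugation on $\mathcal S$. Bounding their number by Smith's inequality would require all the Betti numbers of $\mathcal S$. For a compact regular level set, our argument controls only the top one and, by duality, the bottom one.
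\end{remark}

\end{document}
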